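\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}

\def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}} \def\R{\mathbb{R}} \def\F{\mathbb{F}}
\def\cC{\mathcal{C}} \def\eps{\varepsilon} \def\La{\Lambda} \def\ga{\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Sharp configurations in projective spaces\\ whose degree exceeds three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $\F$ be one of $\R,\mathbb{C},\mathbb{H},\mathbb{O}$, and let $n\geq 3$, with $n=3$ if
$\F=\mathbb{O}$. The points of the projective space $\F P^{n-1}$ are the Hermitian idempotent
$n\times n$ matrices of trace $1$, and the {\em angle} of two points is
$\ip{u}{v}=\mathrm{Re}\,\mathrm{tr}(uv)\in[0,1]$. A finite subset $\cC$ has {\em degree} $s$ if
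exactly $s$ angles occur between its distinct points. We put $\eps=1$ if one of them is $0$, and
$\eps=0$ otherwise. The set $\cC$ is a {\em $t$-design} if every polynomial of degree at most $t$ in
the real coordinates of $u$ has the same average on $\cC$ as on the whole space. One always has
$t\leq 2s-\eps$, and the design is called {\em tight} in the case of equality; see
Hoggar~\cite{Ho}. A {\em Delsarte code} is a $t$-design satisfying
\begin{equation}\label{delsarte}
t\geq 2s-1-\eps .
\end{equation}
Levenshtein~\cite{Le} showed that these are the codes which attain his universal upper bound. They
include the sharp configurations, proved by Cohn and Kumar~\cite{CK} to minimize every completely
monotonic potential energy.

Delsarte codes of degree $1$ and $2$ exist in arbitrarily large dimension. Degree $3$ is reached by
the $98280$ lines through the minimal vectors of the Leech lattice, and by a set of $819$ points in
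$\mathbb{O}P^2$. No example of larger degree is known (see \cite{CK} and Cohn, Kumar and
Minton~\cite{CKM}), and it is natural to ask whether any exist. For tight designs the answer is
classical: Bannai and Damerell~\cite{BD} in the real case, and Bannai and Hoggar~\cite{BH1,BH2} in
the others, proved that $t\leq 5$. Their proofs use the fact that the angles of a tight design are
determined by the space and by $t$, whereas under (\ref{delsarte}) the angles depend on a further
parameter. Boyvalenkov and Danev~\cite{BoD} obtained necessary conditions in this wider setting from
the distance distribution, and on the sphere Boyvalenkov, Nozaki and Safaei~\cite{BNS} proved a
rationality theorem for the inner products. We know of no published bound for the degree.

\medskip\noindent
Here we extend the theorem of Bannai and Hoggar to all Delsarte codes, apart from finitely many
parameter sets.

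\begin{theorem}\label{Th1}
There is an effectively computable absolute constant $n_0$ such that every Delsarte code of degree
$s$ in $\F P^{n-1}$, $n\geq 3$, satisfies
\begin{itemize}
\item $s\leq 3$, if $n\geq n_0$;
\item $s\leq 747$, in all cases.
\end{itemize}
In particular, among all Delsarte codes of degree at least $4$, only finitely many spaces,
cardinalities and angle sets occur.
\end{theorem}

We expect that degree at least $4$ does not occur at all. This is not proved here: we have neither
computed $n_0$ nor eliminated the finitely many remaining cases. A $6$-design of degree at most $3$
would be tight, so Theorem~\ref{Th1} and the results on tight designs quoted above give the
following improvement of the bound $t\leq 2s-\eps$.

\begin{theorem}\label{Th2}
If $n\geq n_0$ and $t\geq 6$, then every $t$-design of degree $s$ in $\F P^{n-1}$ satisfies
$t\leq 2s-2-\eps$. In particular, no sharp configuration in such a space is a $6$-design.
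\end{theorem}

The angles of a Delsarte code are the zeros of a polynomial which, for given $\F$, $s$ and $\eps$,
depends on two rational parameters. Nearly all of these zeros are rational, and we bound $s$ by
counting them in $5$-adic discs with Strassman's Theorem. (Splitting at a small prime was used
by Damerell and Georgiacodis~\cite{DG} to bound the diameter of generalized Moore graphs.) For each
fixed $s\geq 4$ we then have to study integral points on a surface. This we do by Runge's method,
for which see \cite[\S 9.6]{BG}. The main step is to exhibit a function on the surface which is
integral over the ring generated by the dimension and the intersection numbers, and whose values are
less than $1$ but tend to $1$ as $n$ grows.

\section{The Diophantine conditions}\label{conditions}
From now on, $\cC$ is a Delsarte code of degree $s\geq 4$ with $M$ points. We write $(a)_m$ and
$[a]_m$ for the rising and falling factorials with $m$ factors, and put
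\[ c=\tfrac12\dim_\R\F,\qquad N=cn,\qquad r=s-\eps\geq 3, \]
\[ \ga=c+s-1,\qquad L=N+s-1,\qquad \La=L+r-1 . \]
We use the following standard facts from \cite{Ho}. For fixed $u$ and uniformly distributed $w$, the
law $\mu$ of $\ip{u}{w}$ has density proportional to $x^{c-1}(1-x)^{N-c-1}$, so its moments are
$(c)_j/(N)_j$. Its orthogonal polynomials $Q_l\in\Q[X]$ can be normalized so that
\begin{equation}\label{kernel}
\int Q_k(\ip{u}{w})\,Q_l(\ip{w}{v})\,dw=\delta_{kl}\,Q_l(\ip{u}{v}).
\end{equation}
The numbers $m_l=Q_l(1)$ are then $m_0=1$ and
\[ m_l=\frac{(2l+N-1)\,(N)_{l-1}\,(N-c)_l}{(c)_l\;l!}\qquad(l\geq 1). \]
They increase strictly, since $N-1\geq c$ and $N-c\geq 1$. Finally, a set of degree $s$ has at most
$m_0+\dots+m_s$ points.

\subsection{The angles}
Let
\[ P(X)=\sum_{m=0}^r(-1)^m\sigma_mX^{r-m} \]
be the monic polynomial whose zeros are the non-zero angles. Thus the zeros $x_1,\dots,x_s$ of
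$F=X^\eps P$ are all the angles. If $\deg g\leq r-2$, then $(1-X)Fg$ has degree at most $t$ and
vanishes at $\ip{u}{w}$ for all $u,w\in\cC$, so its integral against $\mu$ is $0$. Hence $P$ is
orthogonal to all such $g$ for the weight $x^{c'-1}(1-x)^{c''-1}$, where $c'=c+\eps$ and
$c''=N-c+1$. The monic orthogonal polynomials for this weight are the Jacobi polynomials
\[ J_k=\sum_{m=0}^k(-1)^m\binom km\frac{[c'+k-1]_m}{[c'+c''+2k-2]_m}\,X^{k-m}, \]
and $P-J_r$ must be a multiple of $J_{r-1}$. Comparing coefficients, we find that
\begin{equation}\label{sigma}
\sigma_m=\binom rm\frac{[\ga]_m}{[\La]_m}\,(1-my)\qquad(0\leq m\leq r)
\end{equation}
for some real $y$. The Chu--Vandermonde identity gives, for $1\leq k\leq r$,
\[ \sum_{m=0}^k(-1)^m\binom km\frac{[a]_m}{[\La]_m}(1-my)
   =\frac{[\La-a]_{k-1}}{[\La]_k}\,(\La-a-k+1+kay). \]
Put
\begin{equation}\label{W}
W=N-c+r\ga y=L-\ga(1-ry).
\end{equation}
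Taking $(k,a)=(r,\ga)$ and $(r-1,\ga)$, we obtain
\begin{equation}\label{at1}
P(1)=\frac{(N-c+1)_{r-1}}{[\La]_r}\,W,\qquad
P'(1)=\frac{r\,(N-c+2)_{r-2}}{[\La]_{r-1}}\,\bigl(N-c+1+(r-1)\ga y\bigr).
\end{equation}
Taking $(k,a)=(r,L)$ gives $\int F\,d\mu=r!\,(c)_s\,y/\bigl((N)_{s-1}[\La]_r\bigr)$. Since $\cC$ is
an $s$-design, $F(1)=M\int F\,d\mu$. Now $F(1)>0$, so that $y>0$ and
\begin{equation}\label{M}
M=\frac{(N)_{s-1}\,(N-c+1)_{r-1}}{r!\,(c)_s}\cdot\frac Wy .
\end{equation}
As $W/y=r\ga+(N-c)/y$, the number $y$ is rational and is determined by $M$. Moreover $\sigma_r>0$
gives $y<1/r$, whence
\begin{equation}\label{range}
N-c<W<L .
\end{equation}

\subsection{Rationality}\label{rationality}
For a polynomial $f$, let $f[\cC]$ be the matrix $\bigl(f(\ip{u}{v})\bigr)_{u,v\in\cC}$, and let
$A_i$ be the adjacency matrix of the relation $\ip{u}{v}=x_i$. Since $t\geq 2s-2$, equation
(\ref{kernel}) shows that the matrices $E_l=Q_l[\cC]/M$, $0\leq l\leq s-1$, are mutually orthogonal
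idempotents, of traces $m_l$. The complementary idempotent $E_s=I-E_0-\dots-E_{s-1}$ is non-zero,
because $Q_0+\dots+Q_{s-1}$ cannot vanish at all $s$ angles. Therefore the complex span of
$I,A_1,\dots,A_s$ is an algebra whose primitive idempotents are $E_0,\dots,E_s$.

As in \cite{BD,BNS}, we use the fact that field automorphisms of $\mathbb{C}$ permute the $E_l$ and
preserve their traces. If all automorphisms fix $E_1$, every angle is rational. Otherwise $E_s$ has
trace $m_1$. Then $E_2$ and $E_3$ are fixed, so $Q_2(x_i)$ and $Q_3(x_i)$ are rational. By the
three-term recurrence,
\[ Q_3=X(aQ_2+b)+a'Q_2+b' \]
with rational coefficients and $a\neq0$, so an irrational angle must be a zero of $aQ_2+b$. In either
case, {\em $P$ has at least $r-2$ distinct rational zeros}.

\subsection{Integrality}\label{integrality}
Here we assume $\F\neq\mathbb{O}$. Let $w$ be a Gaussian vector in $\F^n$ whose real coordinates are
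independent, with mean $0$ and variance $\frac12$. For points $u,v$ with $\ip{u}{v}=x$, the mean of
$\exp(\xi|uw|^2+\zeta|vw|^2)$ is $\bigl((1-\xi)(1-\zeta)-x\xi\zeta\bigr)^{-c}$, and the mean of
$|w|^{2k}$ is $(N)_k$. Expanding in $\xi,\zeta$ and passing to the projective space, we get
\[ \int\ip{u}{w}^a\ip{w}{v}^b\,dw=\frac{e_{ab}(x)}{(N)_{a+b}},\qquad
   e_{ab}(X)=(c)_a(c)_b\sum_m\binom am\binom bm\frac{m!}{(c)_m}X^m . \]
The polynomial $e_{ab}\in\Q[X]$ is independent of $N$ and has degree exactly $\min(a,b)$. The
leading coefficient of $e_{jj}$ is $j!\,(c)_j$. Define a bilinear product on the polynomials of degree
at most $s-1$ by
\begin{equation}\label{star}
X^a*X^b=C_{a+b}\,e_{ab}(X),\qquad C_k=M/(N)_k .
\end{equation}
Since $t\geq 2s-2$, we have $f[\cC]\,g[\cC]=(f*g)[\cC]$.

Let $\ell_i$ be the polynomial of degree $s-1$ with $\ell_i(x_j)=\delta_{ij}$. The matrix
$\ell_i[\cC]=A_i+\ell_i(1)I$ is a combination of $E_0,\dots,E_{s-1}$, so it annihilates $E_s$. Thus
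$-\ell_i(1)$ is an eigenvalue of $A_i$, and is an algebraic integer; this is the argument of Larman,
Rogers and Seidel, as extended by Nozaki~\cite{No}. It follows that {\em the numbers
\begin{equation}\label{pi}
\pi_{ijk}=(\ell_i*\ell_j)(x_k)\qquad(1\leq i,j,k\leq s)
\end{equation}
are algebraic integers}, since they are entries of $\ell_i[\cC]\,\ell_j[\cC]$. Apart from terms
$\ell_i(1)$ and $\ell_j(1)$, they are the intersection numbers of $\cC$.

\section{The bound for the degree}\label{degree}
We now count the rational zeros of $P$. In this section $|\cdot|$ and $v$ denote the $5$-adic
absolute value and valuation, and $\lambda=\lfloor\log_5r\rfloor$. Note that $c$ and $N$ lie in
$\Z_5$.

First we cover the rational zeros by a small number of discs. By (\ref{sigma}),
\[ \frac{\sigma_{m+1}}{\sigma_m}=\frac{(r-m)(\ga-m)}{(m+1)(\La-m)}\cdot\frac{1-(m+1)y}{1-my}. \]
If $am+b$ is a linear function and $v_0=\min(v(a),v(b))$, then $v_0\leq v(am+b)\leq v_0+\lambda$ for
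all but at most one $m\in\{0,\dots,r\}$. Hence, with at most six exceptional $m$, the ratio above is
defined and has valuation in $[-3\lambda,3\lambda]$. A side of the Newton polygon of $P$ whose slope
is outside this interval must span an exceptional step. So $v(x)$ takes at most $6\lambda+7$ values
as $x$ runs over the rational zeros of $P$. The same is true of $v(1-x)$. Indeed, replacing $X$ by
$1-X$ interchanges $c'$ and $c''$, and leads to (\ref{sigma}) with $N-c+r$ in place of $\ga$ and
another rational number in place of $y$.

For a rational zero $x_0$, let $\delta$ be one of $x_0$, $1-x_0$ with least absolute value. Once we
know which of the two it is, the disc $x_0+5\delta\Z_5$ is determined by the valuation and the
leading digit of $\delta$. So there are at most $8(6\lambda+7)$ such discs.

Next we show that each disc contains at most three zeros. Let $H$ be the polynomial obtained from $P$
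by putting $y=0$, and let $\theta=X\,d/dX$. Then $P=yU$, where $U=(\theta-\eta)H$ and $\eta=r-1/y$.
The coefficients of $H$ show that
\[ \theta(\theta+c'-1)H=X(\theta-r)(\theta+L)H . \]
With $\kappa=c'-1-L+r$, this gives
\begin{eqnarray}
H''+\Bigl(\frac{c'}{X}+\frac{\kappa}{1-X}\Bigr)H'+\frac{rL}{X(1-X)}\,H&=&0,\label{odeH}\\
U'+\Bigl(\frac{\eta+c'-1}{X}+\frac{\kappa}{1-X}\Bigr)U&=&\frac{q(X)\,H}{X(1-X)},\label{odeU}
\end{eqnarray}
where $q(X)=(\eta-r)(\eta+L)X-\eta(\eta+c'-1)$. Substitute $X=x_0+\delta T$. Then $X/x_0$ and
$(1-X)/(1-x_0)$ are units of $\Z_5[[T]]$, and $\delta/X$ and $\delta/(1-X)$ lie in $\Z_5[[T]]$.

The series $\sum a_kT^k/k!$ with all $a_k\in\Z_5$ form a ring which contains $\Z_5[[T]]$ and is
closed under differentiation. For a non-zero series of this shape with bounded $a_k\in\Q_5$, call the
least $k$ for which $|a_k|$ is maximal its {\em index}. By (\ref{odeH}), each coefficient $a_{k+2}$ of
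$H$ is a $\Z_5$-combination of the earlier ones, so $H$ has index at most $1$.

If $|\eta\delta|>|x_0|$, then
\[ -\frac U\eta=H-\frac{X}{\eta\delta}\,\frac{dH}{dT},\qquad \frac{X}{\eta\delta}\in5\Z_5[T], \]
so $U$ has the same index as $H$. If $|\eta\delta|\leq|x_0|$, then (\ref{odeU}) reads
$dU/dT=\varphi U+\psi$ with $\varphi\in\Z_5[[T]]$. Here $\psi$ is the product of $H$, a unit of
$\Z_5[[T]]$ and a polynomial of degree at most $1$, so it is zero or has index at most $2$. Let $a_k$
and $b_k$ be the coefficients of $U$ and $\psi$. Then $a_{k+1}-b_k$ is a $\Z_5$-combination of
$a_0,\dots,a_k$. Hence $\max_{k\leq3}|a_k|$ bounds $|b_0|,|b_1|,|b_2|$, therefore all the $|b_k|$,
and therefore, by induction, all the $|a_k|$.

In both cases $U$ has index at most $3$. Since $v(5^k/k!)\geq4$ for $k\geq4$, Strassman's
Theorem\footnote{A non-zero series $\sum u_kZ^k$ over $\Q_p$ with $u_k\to0$ has at most $k_0$ zeros
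in $\Z_p$, where $k_0$ is the largest $k$ for which $|u_k|$ is maximal; see \cite[Chapter 4]{Ca}.}
allows at most three zeros with $T\in5\Z_5$.

\medskip
{\bf Conclusion.} By section \ref{rationality}, $r-2\leq24(6\lambda+7)$. As $5^\lambda\leq r$, this
forces $\lambda\leq4$. Hence $r\leq746$ and $s\leq747$.

\section{Bounding the dimension under the integrality conditions}\label{dimension}
\subsection{Reduction to a problem on valuations}\label{method}
Fix $c\in\{\frac12,1,2\}$, $s\geq4$ and $\eps$, and consider
\begin{equation}\label{Psi}
\Psi=\frac{W^2\,L^{2\eps-1}\,(N-c+1)\,\bigl([\La-2]_{r-3}\bigr)^2}{\La^{2s-4}} .
\end{equation}
If $W^2/L$ is counted as one factor when $\eps=0$, the numerator is a product of $2s-4$ factors. For
a Delsarte code, (\ref{range}) shows that each factor is positive and lies strictly between $\La-4s$
and $\La$. So $\Psi$ is a rational number with
\begin{equation}\label{near1}
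0<1-\Psi<8s^2/N .
\end{equation}
To bound $N$, it suffices to bound the denominator of $\Psi$.

For this purpose, regard $N$ and $y$ as indeterminates. Define $P$, $F$, $W$, $M$, the product $*$
and $\Psi$ by the formulas above. Let $K$ be the splitting field of $F$ over $\Q(N,y)$. The zeros
$x_1,\dots,x_s\in K$ are distinct, as one sees on specializing $P$ to $J_r$. So (\ref{pi}) defines
elements $\pi_{ijk}$ of $K$.

\medskip
{\bf Claim:} $\Psi$ is integral over the ring generated over $\Q$ by $N$ and the $\pi_{ijk}$.

\medskip\noindent
Assume the claim. Then $\Psi$ satisfies a monic equation whose coefficients are polynomials over $\Q$
in $2N$ and the $\pi_{ijk}$. Such an equation can be found by enumeration. Let $D$ be a common
denominator of the rational numbers occurring in it.

The equation holds in $R_0[x_1,\dots,x_s]$, where $R_0$ is obtained from $\Q[N,y]$ by inverting $y$,
$(N)_{2s-1}$ and the discriminant of $F$. The parameters of a Delsarte code define a homomorphism
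$R_0\to\Q$. Since the $x_i$ are integral over $R_0$, it extends to a homomorphism into
$\overline{\Q}$, which sends the $x_i$ to the angles in some order. By section \ref{integrality}, the
value of $D\Psi$ is an algebraic integer, and hence a rational integer. Now (\ref{near1}) gives
\begin{equation}\label{Nbound}
N<8s^2D .
\end{equation}

The integral closure of a subring of $K$ is the intersection of the valuation rings of $K$ which
contain it \cite[Corollary 5.22]{AM}. So let $|\cdot|$ now be any valuation of $K$, written
multiplicatively, which is trivial on $\Q$ and satisfies $|N|\leq1$ and $|\pi_{ijk}|\leq1$. To prove
the claim we must show that $|\Psi|\leq1$. We write $\equiv$ for congruence modulo the maximal ideal.

The following remarks will be used throughout. At most one of the elements $N+a$, $a\in\Q$, is a
non-unit. We have $|C_k|\leq|C_{k+1}|$. We have $|W|\leq1$ if $|y|\leq1$, and $|W|=|y|$ if $|y|>1$.
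Finally, by Lagrange interpolation,
\begin{equation}\label{key}
|(f*g)(x_k)|\leq\|f\|\,\|g\|,\qquad\mbox{where }\|f\|=\max_i|f(x_i)|,
\end{equation}
for all $f,g\in K[X]$ of degree at most $s-1$. Number the zeros so that $|x_1|\geq|x_2|\geq\cdots$,
and put $R=|x_1|$, $S=|x_2|$. We shall read these values from (\ref{sigma}) by means of the Newton
polygon.

\subsection{Zeros of large absolute value}
If $R>1$, then $|(X^a*X^b)(x_1)|=|C_{a+b}|\,R^{\min(a,b)}$. We apply (\ref{key}) at $x_1$ to
polynomials which vanish there.

\begin{lemma}\label{one}
Let $B$ be monic of degree $j$, $1\leq j\leq s-2$, with coefficients in the valuation ring. If
$R\,|(N+2j)(N+2j+1)|>1$, then
\[ |C_{2j}|\,R^j\leq\max_{i\geq2}|B(x_i)|^2 . \]
In particular, $|C_{2j}|\,R^j\leq S^{2j}$.
\end{lemma}

\begin{proof}
The hypothesis implies that $R>1$ and $|C_{2j+2}|<R\,|C_{2j}|$. Let $f=(1-X/x_1)B=\sum f_aX^a$. Then
$|f_a|\leq1$ for all $a$, $|f_j|=1$ and $|f_{j+1}|=1/R$. Expand $(f*f)(x_1)$ by (\ref{star}). The term
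$(a,b)=(j,j)$ has absolute value $|C_{2j}|R^j$, and every other term has absolute value at most
$|C_{2j+2}|R^{j-1}$, which is smaller. Since $\|f\|\leq\max_{i\geq2}|B(x_i)|$, the result follows
from (\ref{key}). For the last assertion take $B=X^j$.
\end{proof}

\begin{lemma}\label{two}
Suppose that $S>1\geq|x_3|$, and that
\[ |C_2|=|C_3|=|C_4|=1,\qquad |C_5|<RS,\qquad |C_6|\leq RS . \]
Then $R=S$, $|C_6|=RS$, and $x_i^2\,C_2/C_6\equiv-6(c+1)(c+2)$ for $i=1,2$.
\end{lemma}

\begin{proof}
Let $f=X(1-X/x_1)$ and $g=X(1-X/x_1)(1-X/x_2)$, both of degree at most $3\leq s-1$. Then $\|f\|\leq S$
and $\|g\|\leq1$. The coefficients of $g$ satisfy $g_1=1$, $|g_2|\leq1/S$ and $|g_3|=1/(RS)$. In the
expansion of $(f*g)(x_1)$, the term $(1,1)$ has absolute value $R$, and the others have absolute value
at most $\max(1,R/S,|C_5|/S)<R$. So (\ref{key}) gives $R\leq S$, that is, $R=S$.

In the expansion of $(g*g)(x_1)$, the term $(a,b)$ now has absolute value at most
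$|C_{a+b}|R^{2-\max(a,b)}$. This is less than $R$ unless $(a,b)=(1,1)$ or $(3,3)$. Dividing by $x_1$
and using (\ref{key}), we find
\[ c\,C_2+6\,(c)_3\,C_6/x_2^2\equiv0 . \]
The same holds with $x_1$ in place of $x_2$. Since $C_2$ is a unit, the lemma follows.
\end{proof}

\subsection{The case when $[\La]_r$ is a unit}
Here $|\Psi|=|W|^2\,|N-c+1|$, so we may assume that $|y|>1$. Then $|\sigma_m|=|y|$ for
$1\leq m\leq r$, whence $R=|y|$ and $S\leq1$. Write $F=(X-x_1)G$ and put $h=|(N-c+2)_{r-2}|\leq1$. By
(\ref{at1}), both $|F(1)|$ and $|F'(1)|$ are at most $hR$. Hence $|G(1)|\leq h$ and $|G'(1)|\leq h$.

Let $d_1\leq\dots\leq d_{s-1}\leq1$ be the values $|1-x_i|$, $i\geq2$, and let the least of them be
attained at $x_k$. Then $|G'(x_k)|\leq d_2\cdots d_{s-1}$. If $d_1<d_2$, this product equals $|G'(1)|$.
If $d_1=d_2$, its square is at most $|G(1)|$. In both cases $|G'(x_k)|^2\leq h$.

Apply Lemma \ref{one} with $j=s-2$ and $B=G/(X-x_k)$. This is allowed, because $N+2s-4$ and $N+2s-3$
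are factors of $[\La]_r$. By (\ref{M}) we have $|C_{2s-4}|=h\,|N-c+1|$, and so
\[ |N-c+1|\,|y|^{s-2}\leq1 . \]
As $s\geq4$ and $|W|=|y|$, we obtain $|\Psi|\leq1$.

\subsection{The case when $[\La]_r$ is not a unit}
Now $h=|\La-i|<1$ for exactly one $i$ with $0\leq i\leq r-1$. We have $\La-i=N+J$, where
$J=r+s-2-i\geq s-1$. All the factors of $(N)_{s-1}(N-c+1)_{r-1}$ are therefore units, and
(\ref{sigma}), (\ref{M}) give
\begin{equation}\label{sizes}
|\sigma_m|=\begin{cases}|1-my| & (m\leq i),\\ |1-my|/h & (m>i),\end{cases}\qquad
|C_k|=\begin{cases}|W/y| & (k\leq J),\\ |W/y|/h & (k>J).\end{cases}
\end{equation}

(i) Let $i=0$, so that $J\geq5$. We must show that $|W|\leq h^{s-2}$. Observe that
$N-c\equiv-(\ga+r-1)$.

We first exclude the possibility $y\equiv1$. In that event $W\equiv(r-1)(\ga-1)$ is a unit. Also
$|\sigma_1|<1/h$ and $|\sigma_m|=1/h$ for $m\geq2$, so that $S>1\geq|x_3|$ and $RS=1/h$.
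Lemma~\ref{two} applies, and gives $|C_6|=1/h$. Hence $J=5$, which means $s=4$, $r=3$, $N\equiv-5$.
Since $C_2/C_6=(N+2)(N+3)(N+4)\La$, the lemma also gives
\[ \La x_1^2\equiv\La x_2^2\equiv(c+1)(c+2), \]
and so $\La x_1x_2\equiv\pm(c+1)(c+2)$. But (\ref{sigma}) gives
$\La x_1x_2\equiv\La\sigma_2\equiv3(c+3)(c+2)$, a contradiction.

Thus $|1-y|=\max(1,|y|)$, and $R=|1-y|/h$, $S\leq1$. Lemma \ref{one} with $j=1$ gives $|W/y|\,R\leq1$,
whence $|W|\leq h$. Consequently
\begin{equation}\label{y0}
r\ga y\equiv\ga+r-1 ,
\end{equation}
so that $y$ is a unit, $R=1/h$ and $|C_{2s-4}|=|W|$. If $\eps=0$, Lemma \ref{one} applies with $j=s-2$,
and yields $|W|\leq h^{s-2}$.

If $\eps=1$ and $j=s-2$, then $N+2j+1=\La$, and the hypothesis of the lemma just fails. We compute
directly with $f=(1-X/x_1)X^j$, for which $\|f\|\leq1$. Since $\La x_1\equiv\La\sigma_1=r\ga(1-y)$,
\[ \frac{(f*f)(x_1)}{j!\,(c)_j\,C_{2j}\,x_1^j}\equiv1+\frac{r(\ga-1)}{(\La-1)\La x_1}
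   \equiv\frac{1-\ga y}{\ga(1-y)} . \]
By (\ref{y0}), $1-\ga y\equiv(1-\ga)/r$ is a unit. So $|(f*f)(x_1)|=|W|R^{s-2}$, and (\ref{key}) again
yields $|W|\leq h^{s-2}$.

\medskip
(ii) Let $i=1$, so that $J\geq4$. We must show that $|W|\leq1$. If this fails, then $|y|>1$, and
(\ref{sizes}) gives $S>1\geq|x_3|$ and $RS=|y|/h$. It also gives $|C_2|=|C_3|=|C_4|=1$ and
$|C_5|\leq|C_6|\leq1/h<RS$. This contradicts Lemma \ref{two}.

\medskip
(iii) Let $2\leq i\leq r-2$, so that $J\geq s\geq4$. We must show that $|W|\leq1/h$. If this fails,
then $|y|>1/h$, and (\ref{sizes}) gives $R=|y|$, $S^i=1/h$ and $|C_2|=1$. Lemma \ref{one} with $j=1$
gives $|y|\leq S^2\leq1/h$, a contradiction.

\medskip
(iv) Let $i=r-1$, so that $h=|L|$ and $J=s-1$. We must show that $|W|^2\leq h^{1-2\eps}$.

If $|y|^{r-1}>1/h$, then $R=|y|$ and $S^{r-1}=1/h=|C_{2s-4}|$, so that $R>S>1$. Lemma~\ref{one} with
$j=s-2$ gives $S^{r-1}R^{s-2}\leq S^{2s-4}$, which is impossible because $r-1\geq s-2$. Therefore
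\begin{equation}\label{ybound}
|y|^{r-1}\leq1/h .
\end{equation}
As $r\geq3$, it follows that $|W|^2\leq1/h$, which settles the case $\eps=1$.

Let $\eps=0$, so that $r=s$, and suppose that $|W|>h$. Then $|1-ry|=|W|$ by (\ref{W}), and
$|\sigma_r|=|W|/h>1$. By (\ref{sizes}) and (\ref{ybound}), the Newton polygon has a single side, with
$R^s=|W|/h$ and $|y|\leq R$. Hence
\[ |C_s|=R^s/|y|\geq R^{s-1}. \]
On the other hand, (\ref{key}) with $f=X^{s-2}$ and $g=X^2$ gives $|C_s|R^2\leq R^s$. This is a
contradiction, since $R>1$. So $|W|\leq h$, which is more than we need.

\medskip
{\bf Conclusion.} In every case $|\Psi|\leq1$. This proves the claim of section \ref{method}, and with
it (\ref{Nbound}). By section \ref{degree}, only finitely many triples $(c,s,\eps)$ with $s\geq4$ need be
considered, and we take for $n_0$ any integer greater than all the corresponding numbers $8s^2D/c$. For
each of the finitely many spaces with $n<n_0$, which include $\mathbb{O}P^2$, and each $s\leq747$, we
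have $M\leq m_0+\dots+m_s$. The angles are determined by $M$ and $\eps$ through (\ref{M}) and
(\ref{sigma}). This completes the proof of Theorem~\ref{Th1}.

\begin{thebibliography}{99}
\bibitem{AM} M.~F.~Atiyah and I.~G.~Macdonald, {\em Introduction to Commutative Algebra},
Addison-Wesley, 1969.
\bibitem{BD} E.~Bannai and R.~M.~Damerell, Tight spherical designs I, {\em J. Math. Soc. Japan} {\bf 31}
(1979), 199--207; II, {\em J. London Math. Soc.} (2) {\bf 21} (1980), 13--30.
\bibitem{BH1} E.~Bannai and S.~G.~Hoggar, On tight $t$-designs in compact symmetric spaces of rank one,
{\em Proc. Japan Acad. Ser. A} {\bf 61} (1985), 78--82.
\bibitem{BH2} E.~Bannai and S.~G.~Hoggar, Tight $t$-designs and squarefree integers, {\em European J.
Combin.} {\bf 10} (1989), 113--135.
\bibitem{BG} E.~Bombieri and W.~Gubler, {\em Heights in Diophantine Geometry}, Cambridge University
Press, 2006.
\bibitem{BoD} P.~Boyvalenkov and D.~Danev, On maximal codes in polynomial metric spaces, {\em Lecture
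Notes in Comput. Sci.} {\bf 1255}, Springer, 1997, 29--38.
\bibitem{BNS} P.~Boyvalenkov, H.~Nozaki and N.~Safaei, Rationality of the inner products of spherical
$s$-distance $t$-designs for $t\geq2s-2$, $s\geq3$, {\em Linear Algebra Appl.} {\bf 646} (2022), 107--118.
\bibitem{Ca} J.~W.~S.~Cassels, {\em Local Fields}, Cambridge University Press, 1986.
\bibitem{CK} H.~Cohn and A.~Kumar, Universally optimal distribution of points on spheres, {\em J. Amer.
Math. Soc.} {\bf 20} (2007), 99--148.
\bibitem{CKM} H.~Cohn, A.~Kumar and G.~Minton, Optimal simplices and codes in projective spaces,
{\em Geom. Topol.} {\bf 20} (2016), 1289--1357.
\bibitem{DG} R.~M.~Damerell and M.~A.~Georgiacodis, On the maximum diameter of a class of
distance-regular graphs, {\em Bull. London Math. Soc.} {\bf 13} (1981), 316--322.
\bibitem{Ho} S.~G.~Hoggar, $t$-designs in projective spaces, {\em European J. Combin.} {\bf 3} (1982),
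233--254.
\bibitem{Le} V.~I.~Levenshtein, Designs as maximum codes in polynomial metric spaces, {\em Acta Appl.
Math.} {\bf 29} (1992), 1--82.
\bibitem{No} H.~Nozaki, A generalization of Larman--Rogers--Seidel's theorem, {\em Discrete Math.}
{\bf 311} (2011), 792--799.
\end{thebibliography}

\end{document}
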